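\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\secat}{{\rm secat}}
\newcommand{\msecat}{{\rm msecat}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\mtc}{{\rm mTC}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Sequences of rational topological complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to an arithmetic progression, every bounded sequence of integers is the sequence of higher topological complexities of a simply connected rational space of finite type. Rationalisations of finite complexes realise all the eventually periodic ones. In particular, the rational form of the Farber--Oprea conjecture is false.
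\end{abstract}

\section*{Introduction}
For $r\ge2$, the higher topological complexity $\tc_r(X)$ of a space $X$ \cite{Farber,Rudyak} is the normalised sectional category of the diagonal $\Delta_r\colon X\to X^r$. Farber and Oprea \cite{FO} conjectured that, for a finite complex $X$, the series
\[\sum_{r\ge1}\tc_{r+1}(X)\,t^r\]
equals $P(t)/(1-t)^2$ for a polynomial $P$ with $P(1)=\cat(X)$. In other words, $\tc_r(X)$ should eventually be an arithmetic progression whose difference is the Lusternik--Schnirelmann category. Farber, Kishimoto and Stanley \cite{FKS} used a space violating Ganea's conjecture to show that the value of $P(1)$ can be wrong.

From now on spaces are simply connected CW complexes of finite type, and $X_0$ is the rationalisation of $X$. There are good reasons to expect the conjecture to hold for $X_0$. Building on Hess' theorem \cite{Hess}, F\'elix, Halperin and Lemaire \cite{FHL} proved that rational category is additive on products. The standard bounds $\cat(X_0^{r-1})\le\tc_r(X_0)\le\cat(X_0^r)$ of \cite{BGRT} therefore read
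\begin{equation}\label{eq:bounds}
(r-1)\,\cat(X_0)\le\tc_r(X_0)\le r\,\cat(X_0).
\end{equation}
Thus the predicted slope is correct and the error is bounded. Next, Carrasquel-Vera, Parent and Vandembroucq \cite{CPV} proved that the module approximation $\mtc_r(X)\le\tc_r(X_0)$ is additive as well. Finally, the cohomological version of the conjecture is true \cite{FKS}, and this settles the rational version for formal finite complexes.

We prove that, up to an arithmetic progression, boundedness of the error is the only constraint.

\begin{theorem}\label{th:main}
Let $(\beta_r)_{r\ge2}$ be any bounded sequence of non-negative integers. There are a space $X$ and an integer $k$ such that $\cat(X_0)=32k$ and
\[\tc_r(X_0)=\mtc_r(X)=k(32r-2)+\beta_r\qquad\text{for all } r\ge2.\]
If $(\beta_r)$ is eventually periodic, then $X$ can be taken to be a finite complex.
\end{theorem}

The proof gives in particular the following examples.

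\begin{corollary}\label{cor:FO}
\begin{itemize}
\item[(i)] There is a finite complex $X$ such that $\tc_r(X_0)$ is $32r-2$ for even $r$ and $32r-1$ for odd $r$. The Farber--Oprea series of $X_0$ has a pole at $t=-1$.
\item[(ii)] There is a space $X$ with $\cat(X_0)=32$ for which the Farber--Oprea series of $X_0$ is not a rational function.
\end{itemize}
\end{corollary}

We do not know whether (ii) can happen for a finite complex, and we make no claim about the integral invariants $\tc_r(X)$ of our examples.

The examples exploit the failure of the product formula for \emph{fibre} products. They are fibrewise wedges over $T=(S^3)^4$, and each summand is built from a small complex $N$ of $\mQ[u_1,\dots,u_4]$-modules. We attach to $N$ an integer $\gamma(N)$ and show that $\tc_r$ is a linear function of $r$ plus the maximum of $\gamma$ over all $r$-fold tensor products of these complexes. Tensor products let us impose linear inequalities on the factors. A complex $G$ with $\gamma(G)=1$ and $\gamma(G^{\otimes t})=0$ for $t\ge2$ lets us require that exactly one factor be of a special kind. Together these conditions single out any prescribed set of values of $r$.

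Several ideas come from elsewhere. Converting a module retraction into a statement about a dual cocycle follows \cite{FHL,CPV}. The use of two different wedge summands for the lower bound follows Dranishnikov \cite{Dran}; see also \cite{GLO}. The preorder of Section 2 imitates local equivalence in Floer theory \cite{HMZ}.

\section{Preliminaries}
Our reference for rational homotopy theory is \cite{FHT}. Modules over a commutative differential graded algebra (cdga) are differential graded. A cdga morphism $A\to A'$ has a \emph{homotopy retraction} if its relative Sullivan model $A\to A\otimes\Lambda Z$ has a cdga retraction. It has a \emph{module homotopy retraction} if that model has a retraction of $A$-modules.

The module sectional category $\msecat(f)$ of \cite{FGKV} is the least $m$ such that a cdga model of the join of $m+1$ copies of $f$ has a module homotopy retraction. It depends only on $f_0$ and is at most $\secat(f_0)$. One puts $\mtc_r(X)=\msecat(\Delta_r)$. Joins are natural and commute with homotopy pullbacks. So, if $f'$ is a homotopy pullback of $f$,
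\begin{equation}\label{eq:monotone}
\msecat(f')\le\msecat(f),\qquad\text{and}\qquad \msecat(g)\le\msecat(g\circ h).
\end{equation}

An \emph{s-model} of a map is a model $\varphi\colon C\otimes\Lambda W\to C$ which is a retraction of a relative Sullivan algebra. For instance, if $\Lambda V$ is a Sullivan model of $X$, the multiplication $(\Lambda V)^{\otimes r}\to\Lambda V$ is an s-model of $\Delta_r$. We use two known results.

\begin{theorem}[\cite{Carrasquel}]\label{th:smodel}
Let $\varphi\colon S\to C$ be an s-model of $f$. Then $\secat(f_0)\le m$ if and only if $S\to S/(\ker\varphi)^{m+1}$ has a homotopy retraction, and $\msecat(f)\le m$ if and only if it has a module homotopy retraction.
\end{theorem}

In particular, a cocycle in $(\ker\varphi)^m$ which is not a coboundary in $S$ gives $\msecat(f)\ge m$.

\begin{theorem}[\cite{CPV}]\label{th:add}
For any two spaces, $\mtc_r(X\times Y)=\mtc_r(X)+\mtc_r(Y)$.
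\end{theorem}

To pass from modules to algebras we use the usual stable range argument, applied to an auxiliary grading.

\begin{lemma}\label{lem:stable}
Let $A$ be a cdga with $A^0=\mQ$ and $A^1=0$. Suppose $A=\bigoplus_{j=0}^nA_{(j)}$ has a second algebra grading, preserved by the differential. Let $I\subset\bigoplus_{j>n/2}A_{(j)}$ be a homogeneous differential ideal. If there is a quasi-isomorphism of $A$-modules $\theta\colon A\to M$ whose restriction to $I$ is null-homotopic as a map of $A$-modules, then $A\to A/I$ has a homotopy retraction.
\end{lemma}

\begin{proof}
The projection is an isomorphism in second degrees $\le n/2$. The inductive construction of a relative Sullivan model therefore gives a bigraded model $A\to A\otimes\Lambda Z$ with $Z$ in second degrees $>n/2$.

The null-homotopy extends $\theta$ to the mapping cone of $I\to A$, which is quasi-isomorphic to $A/I$ under $A$. Since $A\otimes\Lambda Z$ is a semifree extension of $A$, the map $\theta$ extends to it too. Lifting through the quasi-isomorphism $\theta$, relative to $A$, gives a module retraction $\eta\colon A\otimes\Lambda Z\to A$.

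Replace $\eta$ by its component preserving the second degree, which is again a module retraction. As $A$ vanishes in second degrees $>n$, we have $\eta(\Lambda^{\ge2}Z)=0$ and $\eta(Z)\cdot\eta(Z)=0$. Hence $\eta$ is multiplicative.
\end{proof}

\section{Weighted complexes}
Let $B=(\Lambda(x_1,\dots,x_4),0)$ with $|x_j|=3$, a model of $T=(S^3)^4$. Let $R=\mQ[u_1,\dots,u_4]$ with $|u_j|=-2$.

A \emph{system} is a finite-dimensional vector space $N$, graded by degree and by weight, equipped with
\begin{itemize}
\item a differential $\partial$ of degree $1$ and weight $1$, whose cohomology is one-dimensional and lies in degree and weight $0$;
\item an action of $R$ commuting with $\partial$, each $u_j$ having degree $-2$ and weight $0$.
\end{itemize}
We write $N^k$ for the part of weight $k$. Signs depend on degrees only. Tensor products and duals of systems are systems, the $u_j$ acting as derivations and by minus the transpose respectively.

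We write $N\preceq N'$ if there is an $R$-linear quasi-isomorphism $N\to N'$ preserving both gradings, and $N\sim N'$ if also $N'\preceq N$. The relation $\preceq$ is compatible with tensor products and is reversed by duality. Evaluation and coevaluation show that $N\otimes N^*\sim\mQ$.

We make $B\otimes N$ a $B$-module with differential
\[d=\partial+\sum_jx_ju_j.\]
Giving each $x_j$ weight $1$ defines the \emph{total weight}, which $d$ raises by $1$. Filtering by word length in $B$ shows that $R$-linear quasi-isomorphisms induce quasi-isomorphisms of such $B$-modules. Apply this to the $R$-linear quasi-isomorphisms
\[N\longleftarrow N^{<0}\oplus\ker(\partial|_{N^0})\longrightarrow\mQ.\]
We find that $H(B\otimes N)$ is free of rank one over $B$, on a generator of degree and total weight $0$. If $\omega\in N^0$ represents the generator of $H(N)$, the cocycle $x_1x_2x_3x_4\,\omega$ represents a non-zero class, the \emph{top class}. We define
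\[\gamma(N)=\max\{k:\text{the top class has a representative in }B\otimes N^{\ge k}\}.\]
Clearly $\gamma(N)\ge0$.

\begin{lemma}\label{lem:gamma}
Let $N$ and $N'$ be systems and let $k\ge 0$.
\begin{itemize}
\item[(i)] $\gamma(N)\le k$ if and only if the generator of $H(B\otimes N^*)$ is represented by a cocycle of degree and total weight $0$ in $\Lambda^{\le k}(x_1,\dots,x_4)\otimes N^*$.
\item[(ii)] If $N\preceq N'$ then $\gamma(N)\le\gamma(N')$. Moreover $\gamma(N\otimes N'^*)=0$ if and only if $N\preceq N'$.
\item[(iii)] $\gamma(N)$ is at most the number of variables $u_j$ acting non-trivially on $N$. If no $u_j$ acts non-trivially on both $N$ and $N'$, then $\gamma(N\otimes N')=\gamma(N)+\gamma(N')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Taking the coefficient of $x_1x_2x_3x_4$ identifies $B\otimes N^*=\mathrm{Hom}_B(B\otimes N,B)$ with the linear dual of $B\otimes N$, up to a shift. Hence the top class has no representative in the subcomplex $B\otimes N^{>k}$ if and only if some cocycle $\Phi\in B\otimes N^*$ vanishes on this subcomplex and not on the top class.

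We may take $\Phi$ of degree and total weight $0$, so that $\Phi\in\bigoplus_j\Lambda^j(x_1,\dots,x_4)\otimes(N^j)^*$. The first condition then says that only indices $j\le k$ occur. The second says that $[\Phi]$ is a generator.

(ii) The first assertion is clear. For $k=0$, a cocycle as in (i) is an $R$-linear quasi-isomorphism $N\to\mQ$. The second assertion follows by adjunction.

(iii) Suppose that only the $u_j$ with $j\in J$ act on $N$, and only the others act on $N'$. Then $B\otimes N\otimes N'$ is the tensor product of the complexes $\Lambda(x_j:j\in J)\otimes N$ and $\Lambda(x_j:j\notin J)\otimes N'$. Define $\gamma_J(N)$ and $\gamma_{J^c}(N')$ from these two complexes; statement (i) holds for them with the same proof.

Multiplying representatives of the top classes gives $\gamma(N\otimes N')\ge\gamma_J(N)+\gamma_{J^c}(N')$. Multiplying the cocycles of (i) gives the opposite inequality. The case $N'=\mQ$ shows that $\gamma(N)=\gamma_J(N)\le|J|$, and likewise $\gamma(N')=\gamma_{J^c}(N')$.
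\end{proof}

Let $V\ne0$ be a finite-dimensional graded quotient of $R$, with augmentation ideal $\bar V$. Define the system
\[P(V)=(s\bar V\xrightarrow{\ \partial\ }V),\qquad\partial(sv)=v,\]
with $V$ in weight $0$ and $s\bar V$ in weight $-1$. The systems $P(V)$ and their duals are called \emph{elementary}. A projection $V\to V'$ gives $P(V)\preceq P(V')$.

In what follows, variables which are not displayed act as zero. For $a\ge0$ put
\[L_j(-a)=P\big(\mQ[u_j]/(u_j^{a+1})\big),\qquad L_j(a)=L_j(-a)^*,\]
and let
\[G=P_G\otimes L_3(1)\otimes L_4(1),\qquad P_G=P\big(\mQ[u_3,u_4]/(u_3u_4,\,u_3^3,\,u_4^4)\big).\]

\begin{lemma}\label{lem:compute}
\begin{itemize}
\item[(i)] $L_j(n)\otimes L_j(n')\sim L_j(n+n')$ for all integers $n,n'$.
\item[(ii)] $\gamma(L_j(n))$ is $1$ if $n>0$, and $0$ otherwise.
\item[(iii)] $\gamma(G^{\otimes t})$ is $1$ if $t=1$, and $0$ for all other $t\ge0$.
\end{itemize}
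\end{lemma}

\begin{proof}
(i) The system $L_j(-1)$ has basis $1$, $u_j$, $su_j$, and the last element has odd degree. Consider its $a$-th graded symmetric power, which lives in weights $0$ and $-1$. The weight $0$ part is a cyclic module of dimension $a+1$, and $\partial$ maps the weight $-1$ part isomorphically onto its maximal submodule. So this power is isomorphic to $L_j(-a)$.

In characteristic zero it is a direct summand of $L_j(-1)^{\otimes a}$, and it carries the cohomology. Hence $L_j(-a)\sim L_j(-1)^{\otimes a}$, and dually $L_j(a)\sim L_j(1)^{\otimes a}$. Now use $L_j(1)\otimes L_j(-1)\sim\mQ$.

(ii) If $n\le0$ then $L_j(n)\preceq\mQ$. If $n>0$, then $\mQ\preceq L_j(-n)$ is impossible, because $u_j$ does not kill $1\in L_j(-n)$. Apply Lemma \ref{lem:gamma}(ii) and (iii).

(iii) We have $P_G\preceq L_3(-2)$ and $P_G\preceq L_4(-3)$. By (i),
\[G\preceq L_3(-1)\otimes L_4(1)\qquad\text{and}\qquad G\preceq L_3(1)\otimes L_4(-2).\]
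The first relation gives $\gamma(G)\le1$. Using the first relation $a$ times and the second $b$ times gives
\[G^{\otimes(a+b)}\preceq L_3(b-a)\otimes L_4(a-2b).\]
For $(a,b)=(1,1)$ and $(2,1)$ this yields $G^{\otimes2}\preceq\mQ$ and $G^{\otimes3}\preceq\mQ$. Hence $\gamma(G^{\otimes t})=0$ for $t\ge2$. The case $t=0$ is trivial.

Finally, $\gamma(G)=0$ would give an $R$-linear map $P_G\to L_3(-1)\otimes L_4(-1)$ sending $1$ to a non-zero multiple of $1\otimes1$. This is impossible, since $u_3u_4$ kills $1\in P_G$ but not $1\otimes1$.
\end{proof}

We also need to work over $B^{\otimes r}$. Write $x_j^{(l)}$ for the copy of $x_j$ in the $l$-th factor, and $\bar x_j^{(l)}=x_j^{(l)}-x_j^{(1)}$ for $2\le l\le r$. If $M$ is graded by weight, then $B^{\otimes r}\otimes M$ has two extensions of this grading:
\begin{itemize}
\item the \emph{total weight}, in which every $x_j^{(l)}$ has weight $1$;
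\item the \emph{relative weight}, in which the $x_j^{(1)}$ have weight $0$ and the $\bar x_j^{(l)}$ have weight $1$.
\end{itemize}

\begin{lemma}\label{lem:transport}
Let each of $N_1,\dots,N_r$ be a tensor product of elementary systems. The cohomology of $\bigotimes_l(B\otimes N_l^*)$ is generated over $B^{\otimes r}$ by a cocycle $\Phi$ of degree and total weight $0$, all of whose components have relative weight at least $-\gamma(N_1\otimes\dots\otimes N_r)$.
\end{lemma}

\begin{proof}
On $P(V)$ define operators $\xi_j$, of degree $-3$ and weight $-1$, by $\xi_j(v)=s(u_jv)$ and $\xi_j(sv)=0$. They satisfy
\[\partial\xi_j+\xi_j\partial=u_j,\qquad u_k\xi_j=\xi_ju_k=\xi_ku_j,\qquad\xi_j\xi_k=0.\]
On $B^{\otimes r}\otimes P(V)$ put $d_l=\partial+\sum_jx_j^{(l)}u_j$ and, for $l\ge2$, $\eta=\sum_j\bar x_j^{(l)}\xi_j$. Then
\[d_l\eta-\eta d_l=-\sum_j\bar x_j^{(l)}u_j=d_1-d_l.\]
Also $\eta(d_1-d_l)=\sum_{j,k}\bar x_j^{(l)}\bar x_k^{(l)}\xi_ju_k=0$, because $\xi_ju_k$ is symmetric in $j$ and $k$. Hence $d_l(1+\eta)=(1+\eta)d_1$. The automorphism $1+\eta$ is $B^{\otimes r}$-linear and preserves the degree and both weights.

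Taking duals and tensor products over $B^{\otimes r}$, we obtain an isomorphism with the same properties
\[B^{\otimes r}\otimes_B\big(B\otimes N_1^*\otimes\dots\otimes N_r^*\big)\cong\bigotimes_l(B\otimes N_l^*),\]
where $B$ acts on $B^{\otimes r}$ through the first factor. Let $\Phi$ be the image of the cocycle given by Lemma \ref{lem:gamma}(i). A component of that cocycle with word length $j$ in $B$ has relative weight $-j$, which proves the lemma.
\end{proof}

\section{The main result}
We first turn systems into cdgas. Let $N=N^e\oplus N^{e+1}$ be elementary, with $e=-1$ for $P(V)$ and $e=0$ for its dual. For a large even integer $D$, let $S(N)$ be the relative Sullivan algebra over $B$ generated by
\begin{itemize}
\item an element $p$ of degree $D+1$;
\item a copy $\langle v\rangle$ of each $v\in N^e$, of degree $|v|+2D$;
\item a copy $[w]$ of each $w\in N^{e+1}$, of degree $|w|+D-1$.
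\end{itemize}
Both copies depend linearly on the vector. The differential is
\[dp=0,\qquad d[w]=\sum_jx_j[u_jw],\qquad d\langle v\rangle=p[\partial v]+\sum_jx_j\langle u_jv\rangle.\]
One has $d^2=0$ because $\partial,u_1,\dots,u_4$ commute and $p,x_1,\dots,x_4$ are odd. Killing all products of two new generators, except the products $p[w]$, gives a quotient cdga
\[A(N)=B\otimes\big(\mQ\oplus\mQ p\oplus[N^{e+1}]\oplus\langle N^e\rangle\oplus p[N^{e+1}]\big).\]
We call the word length in the new generators the \emph{fibre weight}. Total and relative weights are obtained from it as in Section 2.

The assignment $v\mapsto\langle v\rangle$, $w\mapsto p[w]$ defines a map of $B$-modules $B\otimes N\to S(N)$. It has degree $2D$ and raises the fibre weight by $1-e$. Its image $J$ in $A(N)$ is a copy of $B\otimes N$. It is a direct summand of $A(N)$ as a differential $B$-module, and it is annihilated by the new generators.

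Now let $N=N_1\otimes\dots\otimes N_t$ be a tensor product of $t\le5$ elementary systems, with indices $e_1,\dots,e_t$. Put $\kappa=28-\sum_a(1-e_a)$. Let $q$ be a cocycle of degree $D$ and fibre weight $1$, and set
\begin{align*}
S_N&=S(N_1)\otimes_B\dots\otimes_BS(N_t)\otimes\mQ[q],\\
A_N&=A(N_1)\otimes_B\dots\otimes_BA(N_t)\otimes\mQ[q]/(q^{\kappa+1}).
\end{align*}
Write $A_N=B\oplus K_N$, where $K_N$ is the ideal of positive fibre weight. We abbreviate $A_N\otimes_B(B\otimes N^*)$ to $A_N\otimes N^*$. Its fibre weight includes the weight in $N^*$.

\begin{lemma}\label{lem:block}
\begin{itemize}
\item[(i)] There is a map of $B$-modules $B\otimes N\to S_N$, of even degree and raising the fibre weight by $28$, whose composite with $S_N\to A_N$ is the inclusion of a direct summand.
\item[(ii)] There is a surjective quasi-isomorphism of $A_N$-modules $A_N\otimes N^*\to\hat A_N$ with kernel in $K_N\otimes N^*$. Here $\hat A_N=B\otimes M$ for a space $M$ concentrated in fibre weights $\le28$, and the map is $\mathrm{id}_B$ tensored with a weight-preserving map.
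\item[(iii)] The exponent of $q$ defines a second grading of $A_N$, the \emph{$q$-degree}, with values in $[0,28]$. The total weight of a monomial exceeds its $q$-degree by at most $14$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), multiply the maps defined above and $q^\kappa$. For (iii), note that $B$ contributes at most $4$ to the total weight, and each $A(N_a)$ at most $2$ more.

For (ii), first take $N$ elementary. The evaluation $N\otimes N^*\to\mQ$ is a surjective $R$-linear quasi-isomorphism. Its kernel, tensored with $B$, is thus an acyclic $B$-submodule of $J\otimes N^*$. It is an $A(N)$-submodule because the new generators annihilate $J$. Let $\hat A(N)$ be the quotient of $A(N)\otimes N^*$ by this submodule.

What remains of $J\otimes N^*$ is a copy of $B$ in fibre weight $1-e$. The elements $1$, $p$ and $[w]$ have fibre weight at most $1$, and $N^*$ has weights at most $-e$. So $\hat A(N)$ has fibre weights at most $1-e$.

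In general, take
\[\hat A_N=\hat A(N_1)\otimes_B\dots\otimes_B\hat A(N_t)\otimes\mQ[q]/(q^{\kappa+1}).\]
All the factors are semifree over $B$, so the quotient map is a quasi-isomorphism.
\end{proof}

Let $(N_i)$ be a non-empty family indexed by a subset of $\mN$, each $N_i$ being a tensor product of at most five elementary systems. Write $S_i$, $A_i$, $K_i$ and $\hat A_i$ for the associated objects. Choose $D=D_i$ so large that $K_i$ and $K_i\otimes N_i^*$ lie in degrees at least $i+3$. Then
\[A=B\oplus\bigoplus_iK_i,\qquad K_iK_{i'}=0\ \text{ for }i\ne i',\]
is a cdga of finite type with $A^0=\mQ$ and $A^1=A^2=0$. It is a model of a $2$-connected space $X$, which we take to be a finite complex if the family is finite.

For a word $\bi=(i_1,\dots,i_r)$, write $N_\bi=N_{i_1}\otimes\dots\otimes N_{i_r}$. Define $A_\bi$ and $\hat A_\bi$ in the same way, with tensor products over $\mQ$.

\begin{proposition}\label{prop:formula}
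Let $r\ge2$. If the maximum $\gamma_r$ of the numbers $\gamma(N_\bi)$, over words of length $r$, is attained by a non-constant word, then
\[\tc_r(X_0)=\mtc_r(X)=32r-4+\gamma_r.\]
\end{proposition}

\begin{proof}
Put $m=28r+4(r-1)+\gamma_r$. It suffices to prove that $\mtc_r(X)\ge m$ and that $\tc_r(X_0)\le m$.

\medskip
\emph{The lower bound.} We work with rational spaces. Let $Y_i$ realise $A_i$. The evident inclusions and projections between $B$, $A_i$ and $A$ give maps
\[\iota_i\colon Y_i\to X,\qquad\rho_i\colon X\to Y_i,\qquad\sigma_i\colon T\to Y_i,\qquad\pi\colon X\to T.\]
They satisfy $\rho_i\iota_i\simeq\mathrm{id}$, and $\rho_i\iota_{i'}\simeq\sigma_i\pi\iota_{i'}$ for $i\ne i'$.

Fix a non-constant word $\bi$ with $\gamma(N_\bi)=\gamma_r$. Put $Y=\prod_lY_{i_l}$ and $\sigma=(\sigma_{i_l})\colon T\to Y$. Let $(f_1,\dots,f_r)\colon E\to Y$ be the homotopy pullback of $\Delta_r$ along $\prod_l\iota_{i_l}$. There is a map $f\colon E\to X$ with $\iota_{i_l}f_l\simeq f$ for all $l$. Given $l$, choose $l'$ with $i_{l'}\ne i_l$. Then
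\[f_l\simeq\rho_{i_l}f\simeq\rho_{i_l}\iota_{i_{l'}}f_{l'}\simeq\sigma_{i_l}\pi f.\]
So $E\to Y$ factors through $\sigma$, and \eqref{eq:monotone} gives $\mtc_r(X)\ge\msecat(\sigma)$.

Extend each $S_i\to A_i$ to a quasi-isomorphism $\tilde S_i\to A_i$, where $\tilde S_i$ is a relative Sullivan algebra over $S_i$. The composite
\[\varphi\colon\bigotimes_l\tilde S_{i_l}\longrightarrow A_\bi\longrightarrow B^{\otimes r}\longrightarrow B\]
is an s-model of $\sigma$. Its kernel contains the $\bar x_j^{(l)}$ and all elements of positive fibre weight in the $S_{i_l}$.

Let $\Omega\in B\otimes N_\bi^{\ge\gamma_r}$ represent the top class. Multiplication by the product of all $4(r-1)$ elements $\bar x_j^{(l)}$ is, up to sign, a chain map
\[B\otimes N_\bi\longrightarrow\bigotimes_l(B\otimes N_{i_l}),\]
because this product annihilates every $x_j^{(l)}-x_j^{(1)}$. It takes the top class to the product of the top classes, up to a non-zero scalar. Apply it to $\Omega$, and then apply the maps of Lemma \ref{lem:block}(i). We obtain a cocycle in $(\ker\varphi)^{4(r-1)+28r+\gamma_r}$ whose image in $A_\bi$ is not a coboundary. By Theorem \ref{th:smodel}, $\msecat(\sigma)\ge m$.

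\medskip
\emph{The upper bound.} Let $\cA=A^{\otimes r}$, and let $I\subset\cA$ be the span of the elements of relative weight $>m$. The differential does not lower relative weight, so $I$ is a differential ideal. The kernel of the multiplication $\cA\to A$ has positive relative weight. Hence a Sullivan model $\Lambda V\to A$ induces a morphism
\[(\Lambda V)^{\otimes r}/(\ker\mu)^{m+1}\longrightarrow\cA/I,\]
where $\mu\colon(\Lambda V)^{\otimes r}\to\Lambda V$ is the multiplication. By Theorem \ref{th:smodel}, it is enough to find a homotopy retraction of $\cA\to\cA/I$.

We apply Lemma \ref{lem:stable} to the $q$-degree, which takes values in $[0,28r]$ on $\cA$. Elements of $I$ have total weight at least $m+1\ge32r-3$. By Lemma \ref{lem:block}(iii), their $q$-degree is at least $18r-3>14r$. It remains to construct $\theta$ and the null-homotopy.

Let $\hat K_i$ be the image of $K_i\otimes N_i^*$ in $\hat A_i$, so that $\hat A_i=(B\otimes N_i^*)\oplus\hat K_i$. Choose a cocycle $\phi_i\in B\otimes N_i^*$, of degree and total weight $0$, generating the cohomology. The map $a\mapsto a\phi_i$ gives quasi-isomorphisms $A_i\to\hat A_i$ and $K_i\to\hat K_i$. Put
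\[\hat K=\bigoplus_i\hat K_i,\qquad\hat A=B\oplus\hat K.\]
We make $\hat A$ an $A$-module by setting $k\cdot b=kb\phi_i$ for $k\in K_i$ and $b\in B$, and by letting $K_i$ act as zero on $\hat K_{i'}$ for $i'\ne i$. Then $a\mapsto a\cdot1$ is a quasi-isomorphism $A\to\hat A$. Its $r$-th tensor power
\[\theta\colon\cA\longrightarrow\hat A^{\otimes r}\]
is a quasi-isomorphism of $\cA$-modules which preserves total weight.

The target contains the submodule $\hat K^{\otimes r}=\bigoplus_\bi\hat K_\bi$, where $\hat K_\bi=\bigotimes_l\hat K_{i_l}$. This sum is finite in each degree. We claim that
\begin{equation}\label{eq:deep}
\begin{gathered}
\text{elements of $\hat A^{\otimes r}$ of total weight $\ge m$ lie in $\hat K^{\otimes r}$,}\\
\text{and elements of $\hat A_\bi$ of total weight $\ge m$ lie in $\hat K_\bi$.}
\end{gathered}
\end{equation}
Indeed, each of the other summands has a factor $B$ or $B\otimes N_i^*$, of fibre weight at most $5$. Its total weight is therefore at most $4r+28(r-1)+5<m$.

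Let $\pi_\bi\colon\cA\to A_\bi$ be the projection, and put $\phi_\bi=\bigotimes_l\phi_{i_l}$. By \eqref{eq:deep}, $\theta(I)\subset\hat K^{\otimes r}$. For $a\in I$, the $\bi$-component of $\theta(a)$ is $\pi_\bi(a)\phi_\bi$.

By Lemma \ref{lem:transport}, after rescaling the cocycle it provides, we can write
\[\phi_\bi=\Phi_\bi+d\Psi_\bi\qquad\text{in }\bigotimes_l(B\otimes N_{i_l}^*).\]
Here the components of $\Phi_\bi$ have relative weight at least $-\gamma_r$, and $\Psi_\bi$ has degree and total weight $-1$.

Let $a\in I$. The element $\pi_\bi(a)\Phi_\bi$ has relative weight greater than $28r+4(r-1)$. By Lemma \ref{lem:block}(ii), the module $\hat A_\bi$ vanishes in these relative weights, so $\pi_\bi(a)\Phi_\bi=0$. The element $\pi_\bi(a)\Psi_\bi$ has total weight at least $m$, so it lies in $\hat K_\bi$ by \eqref{eq:deep}. We may therefore define
\[h\colon I\longrightarrow\hat K^{\otimes r},\qquad h(a)=(-1)^{|a|}\sum_\bi\pi_\bi(a)\Psi_\bi.\]
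This is an $\cA$-linear map of degree $-1$, and
\[(dh+hd)(a)=\sum_\bi\pi_\bi(a)\,d\Psi_\bi=\sum_\bi\pi_\bi(a)\phi_\bi=\theta(a).\]
Lemma \ref{lem:stable} now gives the required homotopy retraction.
\end{proof}

We can now prescribe the values of $r$ at which the complexity jumps. Write $\chi_\Sigma$ for the characteristic function of a set $\Sigma$.

\begin{proposition}\label{prop:sets}
For every non-empty set $\Sigma\subset\{2,3,\dots\}$ there is a space $X_\Sigma$ such that
\[\tc_r((X_\Sigma)_0)=\mtc_r(X_\Sigma)=32r-2+\chi_\Sigma(r)\qquad\text{for all }r\ge2.\]
One can take $X_\Sigma$ finite if $\Sigma=\Sigma'+\{0,\ell,2\ell,\dots\}$ for some finite set $\Sigma'$ and some $\ell\ge0$.
\end{proposition}

\begin{proof}
We may always write $\Sigma=\Sigma'+\{0,\ell,2\ell,\dots\}$, if necessary with $\Sigma'=\Sigma$ infinite and $\ell=0$. Consider the family consisting of the \emph{ordinary} systems
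\[L_1(v)\otimes L_2(-v),\qquad v\in\{1,\,1-\ell\},\]
and the \emph{special} systems
\[L_1(2-n)\otimes L_2(n)\otimes G,\qquad n\in\Sigma'.\]
Each is a tensor product of at most five elementary systems, and the family is finite when $\Sigma'$ is. Let $X_\Sigma$ be the associated space.

Take a word $\bi$ of length $r$ with $t$ special letters. By Lemma \ref{lem:compute}(i), there are integers $n_1,n_2$ with $N_\bi\sim L_1(n_1)\otimes L_2(n_2)\otimes G^{\otimes t}$. By Lemma \ref{lem:gamma},
\[\gamma(N_\bi)=\gamma(L_1(n_1))+\gamma(L_2(n_2))+\gamma(G^{\otimes t}).\]
If $t\ne1$, this is at most $2$ by Lemma \ref{lem:compute}.

Suppose $t=1$. Then the word is non-constant and $\gamma(G^{\otimes t})=1$. Let $n$ be the parameter of the special letter, and let $w$ be the sum of the parameters $v$ of the ordinary letters. Then
\[n_1=w+2-n,\qquad n_2=n-w.\]
Since $n_1+n_2=2$, at least one of these integers is positive, and both are exactly when $w=n-1$. So $\gamma(N_\bi)$ is $3$ if $w=n-1$, and $2$ otherwise.

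The possible values of $w$ are $r-1-a\ell$ with $0\le a\le r-1$. Hence the value $3$ occurs if and only if $r=n+a\ell$ for some $n\in\Sigma'$ and $a\ge0$, that is, if and only if $r\in\Sigma$. Thus $\gamma_r=2+\chi_\Sigma(r)$, and this maximum is attained by a word with $t=1$. Proposition \ref{prop:formula} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The sequence $\beta$ is the sum of the characteristic functions of the finitely many non-empty sets $\{r:\beta_r\ge j\}$, $j\ge1$. If $\beta$ is eventually periodic of period $\ell$, each of these sets is the disjoint union of a finite set and a set $\Sigma'+\{0,\ell,2\ell,\dots\}$ with $\Sigma'$ finite.

In either case we get $\beta=\chi_{\Sigma_1}+\dots+\chi_{\Sigma_k}$ with all $\Sigma_j$ non-empty. In the eventually periodic case, all the spaces $X_{\Sigma_j}$ can be chosen finite. Let $X=\prod_jX_{\Sigma_j}$. By Theorem \ref{th:add} and the product inequality for $\tc_r$ \cite{BGRT},
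\[\sum_j\mtc_r(X_{\Sigma_j})=\mtc_r(X)\le\tc_r(X_0)\le\sum_j\tc_r((X_{\Sigma_j})_0).\]
By Proposition \ref{prop:sets}, both ends equal $k(32r-2)+\beta_r$. Finally, \eqref{eq:bounds} forces $\cat(X_0)=32k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FO}]
For (i), apply Proposition \ref{prop:sets} with $\Sigma'=\{3\}$ and $\ell=2$. The series is then the sum of $t^2/(1-t^2)$ and a rational function whose only pole is at $t=1$.

For (ii), let $\Sigma$ be the set of squares greater than $1$. A bounded sequence of integers with rational generating function is eventually periodic, and $\chi_\Sigma$ is not.
\end{proof}

\end{document}
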